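# Testing the Equivalence Principle with the Polarized Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We examine how a violation of the Einstein Equivalence Principle by massive leptons changes the polarization of the vacuum. A lepton whose limiting speed $c_\ell$ differs from that of light, in either direction, slows energetic photons, and different species cannot cancel one another. We derive a lower bound on the resulting energy loss of a cosmic-ray nucleus. For $\xi_\ell=1-c_\ell^2$, the arrival of such nuclei implies $-4.4\times10^{-17}<\xi_\mu<2.7\times10^{-19}$ and $-1.2\times10^{-16}<\xi_\tau<7.3\times10^{-18}$. These limits hold with all lepton speeds free at once, and allow the primary to be as heavy as iron. They improve on published limits by more than two orders of magnitude for the muon and more than three for the tau.

---

Gravity can be described as geometry only if every form of matter responds to the same geometry. The Einstein Equivalence Principle (EEP) expresses this in three statements. Test bodies fall alike whatever they are made of. Local non-gravitational physics is the same at all places and times. It is also the same in all freely falling frames, whatever their velocity. A non-metric theory gives up at least one of these, typically by assigning different light cones to different species [1].

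For ordinary matter all three statements are well tested. Free fall is universal to a few parts in $10^{15}$ [2] and the gravitational redshift has been confirmed to a few parts in $10^5$ [3]. Nuclear spin experiments show that baryons and light share a limiting speed to one part in $10^{21}$ or better, if the preferred frame is that of the microwave background [1,4].

Much less is known about the heavier leptons. Alvarez and Mann [5] proposed to test the EEP through radiative corrections, and obtained $|\xi_e|,|\xi_\mu|<10^{-8}$ from anomalous magnetic moments. High-energy observations have since gone further [6]. From PeV muons and photons, Crivellin, Kirk and Schreck [7] found $-1.1\times10^{-14}<\xi_\mu<2.2\times10^{-14}$ (their coefficient $\mathring c$ is $3\xi/8$). Satunin [8] computed the one-loop photon dispersion relation and observed that its leading correction is subluminal for either sign of $\xi_\ell$. Photon arrival times then gave $|\xi_\tau|<2.4\times10^{-9}$. Scalar loops are treated in [9].

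In this paper we use a cosmic-ray nucleus as a probe of the polarized vacuum. That cosmic rays must not emit Cherenkov light in vacuum is an argument of Coleman and Glashow [10], applied to nuclei in [11]. Pair emission by cosmic-ray protons has been used to constrain the electron [12] and a CPT-odd coupling of the tau [13]. The one-loop dispersion relation is Satunin's. What we add is a single estimate of the energy loss that covers both emission processes, for arbitrary speeds of the three leptons and with nuclear structure included, together with the limits that follow from it. The low-energy expansion used for the limits in [8] fails at these energies, so we keep the full polarization function.

We work in the $TH\epsilon\mu$ formalism [14], with separate functions $T$ and $H$ for each lepton [5] and one common pair for all strongly interacting matter. After a local rescaling, the action in the preferred frame is

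$$
S=\int d^4x\Big[\tfrac12(\vec E^{\,2}-\vec B^{\,2})+\sum_\ell\bar\psi_\ell\big(i\gamma^0\nabla_0+ic_\ell\gamma^j\nabla_j-m_\ell\big)\psi_\ell\Big]+S_b . \tag{1}
$$

Here $\nabla$ is the gauge-covariant derivative and $c_\ell^2=T_\ell\,\epsilon\mu/H_\ell$. The hadronic action $S_b$ is Lorentz invariant with limiting speed $c_b$. We write $\xi_f=1-c_f^2$ for $f=e,\mu,\tau,b$, and assume only that these are small, as the earlier limits show. A lepton with $\xi_\ell>0$ will be called slow, and one with $\xi_\ell<0$ fast. In (1) a lepton and its antiparticle necessarily have the same $\xi_\ell$. The Earth's motion through the preferred frame changes particle energies by about $10^{-3}$ and will be ignored.

The rescaling $\vec x=c_f\vec x\,'$, $\vec A'=c_f\vec A$ makes the action of species $f$ Lorentz invariant. Its vacuum polarization is therefore the usual one in the primed variables. Transforming back, a field of frequency $\omega$ and wave number $k$ acquires the extra Lagrangian $\chi_f(s_f)(\vec E^{\,2}-c_f^2\vec B^{\,2})/2c_f$, where $s_f=\omega^2-c_f^2k^2$ and

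$$
\chi_f(s)=\frac{\alpha}{3\pi}\int\frac{ds'}{s'}\,\rho_f(s')\,\frac{s}{s'-s-i0},\qquad
\rho_\ell(s')=\Big(1+\frac{2m_\ell^2}{s'}\Big)\sqrt{1-\frac{4m_\ell^2}{s'}} . \tag{2}
$$

For leptons the integral starts at $4m_\ell^2$. For hadrons $\rho_b\ge0$ is the usual $e^+e^-$ cross-section ratio. The divergent constants have been absorbed in the coefficients of $\vec E^{\,2}$ and $\vec B^{\,2}$ [15], so that $\chi_f(0)=0$ and low-frequency light has unit speed. Setting the overall factor $1/c_f$ to one, we find that the inverse propagator for transverse fields is

$$
D=\omega^2-k^2+\sum_fG_f(s_f),\qquad G_f(s)\equiv s\,\chi_f(s). \tag{3}
$$

For one lepton this agrees with [8]. We neglect terms with further powers of $\alpha/\pi$, among them the effect of lepton loops on the dispersion relation of the nucleus.

We shall need a few properties of $G_f$. Below threshold it is a positive superposition of the functions $g=s^2/(s'-s)$, for which

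$$
g\ge0,\qquad g'=\frac{s}{s'-s}\Big(2+\frac{s}{s'-s}\Big),\qquad g''=\frac{2s'^2}{(s'-s)^3}>0 .
$$

Hence $G_f$ is non-negative and convex there. By (3), every species below threshold slows the photon, whatever the sign of $\xi_f$. The formula for $g'$ and the value $\chi_\ell(4m_\ell^2)=8\alpha/9\pi$ give

$$
\begin{aligned}
&G_f'\le0,\quad sG_f'\le2G_f && (s\le0),\\
&G_\ell'\le51\chi_\ell<0.106 && (0<s\le0.98\times4m_\ell^2).
\end{aligned} \tag{4}
$$

The first line implies $G_f(\lambda s)\le\lambda^2G_f(s)$ for $s<0$ and $\lambda\ge1$. Above threshold,

$$
\mathrm{Im}\,G_\ell=\frac{\alpha}{3}\,s\,\rho_\ell(s)\ge\frac{\alpha}{3}\,(s-4m_\ell^2). \tag{5}
$$

For numerical values we use the standard closed form

$$
\chi_\ell(-ym_\ell^2)=-\frac{\alpha}{\pi}\Big[\frac{4}{3y}-\frac59+\frac b3\Big(1-\frac2y\Big)\ln\frac{b+1}{b-1}\Big],\qquad b=\sqrt{1+4/y}, \tag{6}
$$

and its continuation to positive argument.

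Consider now a nucleus of charge $Ze$, mass $M$, momentum $p$ and energy $E=\gamma M$, which transfers $(\omega,\vec k)$ to the vacuum and recoils elastically. Let $x=k/E$, and let $Q^2=c_b^2k^2-\omega^2$ be the momentum transfer in the baryonic metric. At high energy, energy conservation fixes the component of $\vec k$ normal to $\vec p$:

$$
k_\perp^2=(1-x)Q^2-k^2/\gamma^2 .
$$

The spin-averaged square of the nuclear current, projected transverse to $\vec k$, is $4Z^2e^2F^2p^2k_\perp^2/k^2$ plus a non-negative magnetic term. Here $F^2(Q^2)$ is the elastic structure function measured in forward electron scattering, with $F^2(0)=1$. The golden rule then gives a rate of at least

$$
2Z^2e^2\int\frac{d^3k}{(2\pi)^3}\,\frac{F^2k_\perp^2}{(1-x)k^2}\,\mathrm{Im}\Big(\frac{-1}{D}\Big).
$$

Longitudinal fields and inelastic channels only add to this. Using $d^3k=\pi(1-x)\,dk\,dQ^2$ and multiplying by $\omega\simeq k$, we find for the energy loss per unit length

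$$
P\ge\frac{\alpha}{\pi}\int dQ^2\,Z^2F^2\int\frac{dk}{k}\Big[(1-x)Q^2-\frac{k^2}{\gamma^2}\Big]\mathrm{Im}\Big(\frac{-1}{D}\Big), \tag{7}
$$

integrated over the region where the bracket is positive. For a point charge and a constant refractive index this reduces to the Frank–Tamm formula. A real zero of $D$ describes Cherenkov emission and the cut of $D$ describes pair emission. The integrand is non-negative, so we may keep any part of the region we choose.

We use three empirical inputs. From here on energies are in GeV.

(i) Nuclei with $M\le52.1$ (iron or lighter) reach the Earth with $E\ge1.6\times10^{11}$, so that $\gamma^2\ge9.4\times10^{18}$. The Telescope Array has recorded an event of $244\pm29\,(\text{stat})\,^{+51}_{-76}\,(\text{syst})$ EeV [16], and our value is the lower end of this range. As usual, we assume that the shower energy has not been overestimated because of the effects under study.

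(ii) Baryons obey $\xi_b\le10^{-19}$. This is a hundred times weaker than the laboratory limit quoted above. We return to it below.

(iii) For some $q$ with $0.014\le q\le0.25$, the mean of $Z^2F^2$ over the window $0.9q\le Q^2\le q$ satisfies $q^2\langle Z^2F^2\rangle\ge6\times10^{-9}$.

For $q=0.014$, input (iii) follows from the charge radius alone. A positive charge density has $F\ge1-Q^2r^2/6$, and $r\le3.8$ fm for these nuclei [17], so $F>0.13$ in the window.

For $q=0.25$ it requires $\langle Z^2F^2\rangle\ge10^{-7}$ between $2.40$ and $2.53\ \mathrm{fm}^{-1}$, where we rely on electron-scattering systematics [18]. Take the Helm form $F=3j_1(QR)e^{-Q^2\sigma^2/2}/QR$ with $\sigma=1$ fm, and suppose the worst case, in which the window is centred on a diffraction zero. The mean is then about $7\times10^{-7}(Z\,\mathrm{fm}/R)^2$, which is $3\times10^{-5}$ for iron.

Now restrict (7) to this window and to $k^2\le K^2\equiv7.5\times10^{18}q$. There $x<0.01$ and the bracket exceeds $0.09q$. Therefore

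$$
P\ge\frac{\alpha}{\pi}\,0.009\,q^2\langle Z^2F^2\rangle\,\inf_{Q^2}I(Q^2),\qquad
I=\int_0^K\frac{dk}{k}\,\mathrm{Im}\Big(\frac{-1}{D}\Big). \tag{8}
$$

To estimate $I$, fix $Q^2$ and regard $D$ as a function of $t=k^2$:

$$
D(t)=-w+\sum_fG_f(s_f),\qquad w=Q^2+\xi_bt,\qquad s_f=(\xi_f-\xi_b)t-Q^2=\xi_ft-w. \tag{9}
$$

By (ii), $w\le1.75q$ for $t\le K^2$. The first pair threshold lies at

$$
t_p=\min_{\xi_\ell>\xi_b}\frac{4m_\ell^2+Q^2}{\xi_\ell-\xi_b},
$$

with $t_p=\infty$ if no lepton is slower than the baryons. For $t\le t_p$ the function $D$ is real and convex. It is negative at $t=0$, because $|\chi_f(-Q^2)|\ll1$. We show that $I>2\times10^{-8}$ in each of two cases.

*(a) $D$ has a zero at some $t_0<\min(K^2,\,0.98\,t_p)$.* By convexity the zero is simple, and it contributes $\pi/(2t_0D'(t_0))$ to $I$. At the zero, $\sum G_f=w$ lies between $0$ and $1.75q$. In particular $-\xi_bt_0\le q$. From (9),

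$$
t_0D'(t_0)=-\xi_bt_0+\sum_f(s_f+Q^2)\,G_f'(s_f).
$$

By (4), a term with $s_f\le0$ is at most $2G_f$. A term with $s_\ell>0$ has $s_\ell\le0.98\times4m_\ell^2$, and so is at most $0.106\,(4m_\ell^2+q)$. Since $\sum4m_\ell^2<12.7$,

$$
t_0D'(t_0)\le q+3.5q+0.106\,(12.7+3q)<3 .
$$

Thus $I>\pi/6$.

*(b) There is no such zero, and $1.02\,t_p\le K^2$.* At $t'=0.98\,t_p$ we have $D\le0$, so that $0\le\sum G_f\le w\le1.75q$ there. We bound $|D|$ on the interval $1.01\,t_p\le t\le1.02\,t_p$, where $t/t'<1.041$ and hence $|w|\le1.75q$.

For a species with $\xi_f\le\xi_b$, the argument $s_f$ is negative and has grown in magnitude by at most a factor $1.041$ since $t'$. By (4), these species together contribute at most $1.041^2\times1.75q<1.9q$.

Each remaining lepton has $-Q^2\le s_\ell\le4.08m_\ell^2+0.02Q^2$. On this range $|\chi_\ell|<0.01$, the largest value being $0.0094$ for the electron at $s=-0.25$. These leptons together contribute less than $0.14$, nearly all of it from the tau. Thus $|D|<3.65q+0.14$.

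The lepton that defines $t_p$ has $s_\ell-4m_\ell^2\ge0.009q$ throughout the interval. Using (5) and $\mathrm{Im}(-1/D)=\mathrm{Im}D/|D|^2$, we obtain

$$
I\ge\frac12\ln\frac{1.02}{1.01}\;\frac{0.003\,\alpha\,q}{(3.65q+0.14)^2}>2\times10^{-8}
$$

for all $q$ in the stated range.

Suppose that (a) or (b) held for every $Q^2$ in the window. Then (8) and (iii) would give

$$
P>2.5\times10^{-21}\ \mathrm{GeV}^2>3\times10^{14}\ \mathrm{GeV/kpc} \tag{10}
$$

at every energy above $1.6\times10^{11}$ GeV. Treating the $\xi_f$ as constant over the last kiloparsec, the nucleus would have had to begin that stretch with a thousand times the energy of any cosmic ray ever recorded. We exclude this, as threshold arguments of this kind always do.

There is consequently a $Q^2$ in the window for which neither case holds. For this $Q^2$ we have $t_p>K^2/1.02$, and $D$ stays negative up to

$$
t_1\equiv7.2\times10^{18}q<0.98K^2/1.02 .
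$$

At $t=t_1$ every lepton is below threshold, and so

$$
s_\ell<4m_\ell^2,\qquad 0\le\sum_fG_f(s_f)<w\le1.72\,q. \tag{11}
$$

Each term of the sum is non-negative and must satisfy the inequality by itself. This is why no cancellation between species is possible. Define $S_\ell>0$ by $G_\ell(-S_\ell)=1.72q$. Since $G_\ell$ is decreasing for negative argument, $s_\ell>-S_\ell$. Substituting $\xi_\ell t_1=s_\ell+w$ gives the two-sided bound

$$
-\frac{S_\ell}{7.2\times10^{18}\,q}<\xi_\ell<\frac{4m_\ell^2+1.72\,q}{7.2\times10^{18}\,q}. \tag{12}
$$

For $q=0.25$ we have $1.72q=0.43$. Equation (6) gives $G_\mu(-78)=0.434$ and $G_\tau(-214)=0.436$, so $S_\mu<78$ and $S_\tau<214$. Our main result follows:

$$
\begin{aligned}
-4.4\times10^{-17}&<\xi_\mu<2.7\times10^{-19},\\
-1.2\times10^{-16}&<\xi_\tau<7.3\times10^{-18}.
\end{aligned} \tag{13}
$$

The lower limits come entirely from virtual leptons.

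With $q=0.014$, which needs only the charge radius, we have $1.72q=0.0241$, $G_\mu(-6.7)=0.0246$ and $G_\tau(-30)=0.0243$. The limits become $-7\times10^{-17}<\xi_\mu<7\times10^{-19}$ and $-3\times10^{-16}<\xi_\tau<1.3\times10^{-16}$.

For the electron, $q=0.25$ gives $-1.9\times10^{-17}<\xi_e<2.4\times10^{-19}$. This does not improve on the best existing limits [19,20].

One may ask whether input (ii) is safe, since lepton loops also enter the nuclear Coulomb energy on which the laboratory limit rests. A large $\xi_b$ might then be hidden by a cancellation. The following order-of-magnitude check indicates that it cannot be.

If $\xi_b=10^{-19}\lambda$ with $\lambda>1$, the derivation goes through with $K^2$ and $t_1$ divided by $\lambda$. It yields $|\xi_\mu|<440\,\xi_b$, $|\xi_\tau|<1200\,\xi_b$ and $\xi_e<2.4\,\xi_b$. The PeV electrons of the Crab Nebula give $\xi_e>-5\times10^{-20}$ [19]. At nuclear wave numbers, below about $0.25$ GeV, the loops contribute to the measured anisotropy with weights of order $|G_\ell'|$ relative to $\xi_b$. These weights are at most about $10^{-2}$, $10^{-3}$ and $10^{-5}$ for $e$, $\mu$ and $\tau$. Together the loops could offset only about half of $\xi_b$, and the remainder would have been seen.

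The limits (13) improve the muon bound of [5] by more than eight orders of magnitude. They improve those of [7] by a factor of 250 for a fast muon and $8\times10^4$ for a slow one, and the tau bound of [8] by more than $10^7$.

They also remain ahead when the earlier methods are supplied with newer limits on photons. Photon stability up to $3.05$ PeV [21] gives $\xi_\mu<4.8\times10^{-15}$ and $\xi_\tau<1.4\times10^{-12}$. For a dispersion relation $\omega^2=k^2-k^4/M_{LV}^2$, the muon content of air showers requires $M_{LV}>2.4\times10^{14}$ GeV [22]. Satunin's relation $M_{LV}^{-2}=\alpha\xi_\ell^2/15\pi m_\ell^2$ turns this into $|\xi_\mu|<3.5\times10^{-14}$ and $|\xi_\tau|<6\times10^{-13}$.

Two recent results suggest smaller numbers for fast leptons, under additional assumptions. We have not seen either applied in this way.

The first is the muon of the event KM3-230213A, whose energy exceeded 35 PeV [23]. The threshold argument of [7] would give $\xi_\mu>-9\times10^{-18}$, five times tighter than (13). This relies on an energy inferred from standard muon losses in a single event, and it says nothing about slow muons or the tau. Accepting it along with (13) gives $|\xi_\mu|<10^{-17}$.

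The second is the estimate $M_{LV}\gtrsim7\times10^{18}$ GeV from shower depths [24], which would correspond to $|\xi_\mu|\lesssim10^{-18}$ and $|\xi_\tau|\lesssim2\times10^{-17}$. Its authors describe it as a toy analysis and not an experimental limit. It also assumes a Lorentz-invariant electron. It depends on suppressed pair conversion setting in near $6\times10^7$ GeV, whereas the allowed value $\xi_e=10^{-20}$ [20] would make such photons decay promptly. The limits (13) require no assumption about $\xi_e$.

Neutrino data give further constraints on left-handed leptons if $SU(2)_L$ invariance is imposed [25], but that goes beyond the action (1).

The same result bears on the gravitational redshift. In [5] the redshifts of leptonic systems are governed by

$$
\Gamma_0=\frac{T}{T'}\Big[\ln\frac{T\epsilon^2}{H}\Big]',\qquad
\Lambda_0=\frac{T}{T'}\Big[\ln\frac{T\mu^2}{H}\Big]',
$$

where a prime now denotes a derivative with respect to the Newtonian potential $U$. With $T\simeq1-2U$, these definitions give $d\xi_\ell/dU=\Gamma_0+\Lambda_0$. If all species share one metric at $U=0$, then $\xi_\ell=(\Gamma_0+\Lambda_0)U$. The Galaxy alone supplies $U\ge5\times10^{-7}$ along the last kiloparsec of the path. Under this additional assumption, (13) gives

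$$
|\Gamma_0+\Lambda_0|_\mu<9\times10^{-11},\qquad |\Gamma_0+\Lambda_0|_\tau<3\times10^{-10}.
$$

In summary, a lepton that does not share the light cone of the photon makes the vacuum resist the motion of sufficiently fast charges. A slow lepton is emitted in pairs, and a fast one lowers the speed of light enough to allow Cherenkov emission. The effects of different species add, so one observation bounds all of them from both sides. The limits tighten as the inverse square of the Lorentz factor until they reach the floor set by $\xi_b$. Identifying even a few light nuclei among the most energetic cosmic rays would therefore sharpen this test considerably.
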